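# Optimal matchgate tensor networks for critical boundary theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies indicate that matchgate tensor networks on regular hyperbolic tilings describe low-energy states of Ising chains with multi-scale quasiperiodic couplings, and that they approach the uniform Ising ground state as the bond dimension $\chi$ grows. We determine which boundary states these networks can describe, and at what cost. On any planar graph, a Gaussian state is a limit of network states if and only if its boundary intervals obey the minimal-cut bound on the Schmidt rank, up to replacing $\chi$ by $\chi^2$. On the $\{3,7\}$ tiling with $N$ boundary sites, this gives a fidelity of at least $1-N\chi^{-c}$ for a large class of disordered ground states, including those of the multi-scale quasicrystal Ising model at every disorder strength. The bound extends to excited states. For the uniform Ising chain we prove the upper bound $\exp(-N\chi^{-C})$, so that a polynomial bond dimension is necessary as well as sufficient. The same scaling is reached with one isotropic tensor on all tiles and site-dependent boundary tensors. With identical boundary tensors too, we prove convergence to the Ising ground state at quasi-polynomial bond dimension.

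## 1 Introduction

The graph of a tensor network limits the entanglement of the state on its open legs. The Schmidt rank of a boundary region cannot exceed the product of the bond dimensions along a cut that isolates it. For matrix product states (MPS) this is the only restriction, and entanglement bounds lead to efficient approximations [1]. On graphs with loops, low entanglement need not imply an efficient description [2]. Hyperbolic graphs, such as that of the multi-scale entanglement renormalization ansatz (MERA) [3] and the regular tilings used in models of holography [4], have the logarithmic cuts that a critical chain requires. Whether they can describe a given critical state is a separate question.

*Matchgate tensor networks* (MTNs), whose states are fermionic Gaussian, make this question accessible to numerics [5]. Jahn, Gluza, Verhoeven, Singh and Eisert [6] found that MTNs on the $\{3,7\}$ tiling approximate the ground state and a few excited states of a disordered chain, the *multi-scale quasicrystal Ising* (MQI) model. For $87$ sites and $\chi=2,4,8$, they also obtained fidelities $0.641$, $0.970$ and $0.995$ with the uniform Ising ground state, which suggests convergence at large $\chi$. Saraidaris and Jahn [7] studied the MQI couplings numerically over a range of disorder strengths. These works give no error bounds for the network states.

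Rigorous results are available in other settings. Haegeman et al. [8] bounded errors of correlation functions in a wavelet MERA for the uniform hopping chain. Cirac and Trivedi [9] realized such a wavelet layer as a Gaussian operator of polynomial bond dimension, which can be iterated over scales. Both constructions use translation invariance. Franco-Rubio and Cirac [10] proved that Gaussian MPS need superpolynomial bond dimension for the same chain. Tam, Musk and Dai [11] derived exact Gaussian networks from rank bounds for two translation-invariant families on the square lattice, and Langer et al. [12] constructed optimal matchgate circuits on a line.

In this work we characterize the boundary states of MTNs without assuming any symmetry. After fixing notation in Sec. 2, we show in Sec. 3.1 that the minimal-cut bound has a converse on every planar graph. Sec. 3.2 turns this into an approximation theorem on the hyperbolic tiling. In Sec. 3.3 we apply it to ground and excited states of disordered chains, including all MQI models, and Sec. 3.4 shows that the resulting scaling is optimal. In Sec. 3.5 we return to the ansatz of Ref. [6], with identical bulk tensors, and prove the convergence suggested there. We discuss the remaining questions in Sec. 4 and give the longer derivations in the appendices.

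## 2 Background

### 2.1 Hyperbolic tilings and minimal cuts

We grow the $\{3,7\}$ tiling from one triangle by $n$ steps of the vertex inflation rule [6,13]
$$b\mapsto gggr,\qquad g\mapsto ggr,\qquad r\mapsto gr .$$
The $N$ boundary edges are the sites. A vertex in layer $n-h$ has *depth* $h$. Its descendants form a boundary arc of length $\Theta(\lambda^h)$, where $\lambda=(3+\sqrt5)/2$, and we pick one of them as its *position*. Every edge joins neighbors within a layer, or joins a vertex to its parent or to a neighbor of its parent. Hence:

- **(T1)** Adjacent vertices of depth at most $h$ have positions within $C\lambda^h$ of each other.
- **(T2)** Boundary vertices at boundary distance $\ell$ have equal or adjacent ancestors at a depth of at most $\log_\lambda\ell+C$.

Throughout, $c$ and $C$ are positive constants that may change from line to line. They never depend on $N$, $\chi$ or the accuracy. We write $\lg\ell=\max(1,\log_2\ell)$.

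Each tile carries a tensor with one leg per edge. For a boundary interval $I$, let $\mathrm{cut}(I)$ be the least number of legs that must be cut to separate $I$ from its complement $I^c$. This is the length of a shortest edge path between the endpoints of $I$. A path of length $s$ stays at depth at most $s$, so by (T1) it spans at most $Cs\lambda^s$ sites. Together with (T2), this gives the familiar logarithmic law (see also [14])
$$c\lg|I|\le \mathrm{cut}(I)\le C\lg|I|\qquad(|I|\le N/2).\tag{1}$$

### 2.2 Matchgate tensors and Gaussian entanglement

A matchgate tensor is a pure Gaussian state of the modes on its legs. Its Grassmann generating function is the exponential of a quadratic form, possibly with auxiliary variables integrated out. Contracting a mode corresponds to $\int d\bar y\,dy\,e^{\bar yy}$. On a planar graph this agrees with ordinary contraction, up to signs of individual variables that can be absorbed into the tensors [15].

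Let $\mathcal M_\chi$ be the set of MTN states with $k$ modes per bond, $\chi=2^k\ge2$, and one mode per site. The tensors may differ from tile to tile until Sec. 3.5. For a normalized state $\psi$ we define
$$f_\chi(\psi)=\sup_{\phi\in\mathcal M_\chi}\frac{|\langle\psi|\phi\rangle|^2}{\langle\phi|\phi\rangle}.$$

A Gaussian state is fixed by its covariance matrix $\Gamma_{ab}=\frac i2\langle[\gamma_a,\gamma_b]\rangle$ of the $2N$ Majorana operators. Two such states have fidelity $f=\det\big((\Gamma+\Gamma')/2\big)^{1/2}$. With $\Delta=(\Gamma-\Gamma')/2$ and $\Gamma^T\Gamma=\Gamma'^T\Gamma'=1$, this gives
$$f=\det(1-\Delta^T\Delta)^{1/4}\le\exp\!\big(-\|\Gamma-\Gamma'\|_F^2/16\big).\tag{2}$$

In suitable modes of $I$ and $I^c$, a Gaussian state is a product of unentangled modes and of pairs $\sqrt{1-w}\,|00\rangle+\sqrt w\,|11\rangle$ with $0<w\le\frac12$ [16]. Each pair contributes the singular value $2\sqrt{w(1-w)}$ twice to the block $\Gamma_{I,I^c}$. We denote by $\rho_\delta(I)$ the number of pairs whose singular value exceeds $\delta$, and set $\rho=\rho_0$. The Schmidt rank is then $2^{\rho(I)}$. Since $\rho(I)=\frac12\operatorname{rank}\Gamma_{I,I^c}$, the function $\rho$ is invariant under complements and subadditive under disjoint unions. It is therefore also subadditive under differences of nested sets.

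### 2.3 Boundary Hamiltonians

We consider Hamiltonians $H=\frac i4\sum_{a,b}M_{ab}\gamma_a\gamma_b$, with $M$ real, antisymmetric and of fixed range $R$ on the ring. The main examples are the chains
$$H=\frac i2\sum_{a=1}^{2N}J_a\gamma_a\gamma_{a+1},\qquad\gamma_{2N+1}=-\gamma_1 .\tag{3}$$
Constant $J_a$ gives the critical Ising chain, with ground state $\psi_{\rm I}$.

In the MQI model [6], each vertex type has a weight $j_b,j_g,j_r>0$. The coupling $J_{2i}$ is the product of the weights of boundary vertex $i$ and of all its ancestors. This sequence may be averaged with its mirror image. The coupling $J_{2i-1}$ is the mean of its two neighbors, and we allow either the arithmetic or the geometric mean. As $n$ grows, these couplings are in general unbounded.

## 3 Results

### 3.1 Boundary states of planar networks

Our first result holds on any connected graph drawn in a disk, with the open legs ending on its boundary.

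**Theorem 1.** *Let $\psi$ be a pure Gaussian state and $\chi=2^k$. If $\psi$ is a limit of states in $\mathcal M_\chi$, then*
$$\rho(I)\le k\,\mathrm{cut}(I)\quad\text{for all intervals }I.\tag{4}$$
*Conversely, if (4) holds, then $\psi$ is a limit of states in $\mathcal M_{\chi^2}$.*

The first statement is the usual cut bound, which survives limits because ranks cannot increase in a limit. We prove the converse in App. A in three steps. The ranks $\rho(I)$ define a pairing of the Majorana modes by chords. Condition (4) allows all chords to be routed through the network at once. Linear gates at the crossings of the chords then generate the state.

The description by chords and crossings comes from the theory of positroids [17,18] and its application to the planar Ising model [19]. The routing step resembles the bit-thread picture of holographic entanglement [20].

### 3.2 States with logarithmic entanglement

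Critical ground states do not obey (4) at small $k$, because they contain many weakly entangled pairs. These must be removed from all intervals simultaneously. The difficulty is that truncating one interval can raise the rank of another that overlaps it. We avoid this by truncating only a nested family of intervals, as in hierarchical singular value decompositions [1,21], with doubly exponential length scales.

**Theorem 2.** *Let $\psi$ be a pure Gaussian state on the boundary of the tiling, and let $k\ge1$. If $\rho_\delta(I)\le k\lg|I|$ for all intervals $I$, then*
$$f_\chi(\psi)\ge1-N^3\delta^2\qquad\text{for all }\chi\ge2^{Ck}.$$
*Conversely, if a state in $\mathcal M_{2^k}$ has fidelity $f$ with $\psi$, then $\rho_\delta(I)\le Ck\lg|I|$ for all $I$, with $\delta=4\sqrt{\ln(1/f)}$.*

*Proof.* The converse follows from (1), (2) and (4), since singular values change by at most $\|\Gamma-\Gamma'\|$.

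For the first statement, set $\ell_{-1}=1$ and $\ell_i=2^{2^i}$ for $i\ge0$. An interval $(x,y]\subseteq(0,N]$ has *level* $i$ if $\ell_i$ divides $x$, $\ell_{i-1}$ divides $y$, and $y-x\le\ell_i$. Let $\mathcal F$ contain the intervals of all levels. Any two members are nested or disjoint, so $|\mathcal F|\le2N$.

For $I\in\mathcal F$, let $\mathcal P_I$ project every mode of $I$, except the $\rho_\delta(I)$ most entangled ones, onto its more likely occupation in $\psi$. At most $N/2$ of the projected modes are entangled, each with $w\le\delta^2/2$. Hence $\|(1-\mathcal P_I)\psi\|\le\sqrt N\delta/2$. Apply all these projectors to $\psi$, longer intervals first, and call the result $\phi$. Telescoping gives
$$\|\phi-\psi\|\le\sum_{I\in\mathcal F}\|(1-\mathcal P_I)\psi\|\le N^{3/2}\delta .$$
We may assume that the right side is below one. Then $\phi\neq0$, and its fidelity with $\psi$ is at least $1-N^3\delta^2$. It is Gaussian because each $\mathcal P_I$ is a product of creation and annihilation operators.

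The projectors applied after $\mathcal P_I$ act inside $I$ or inside $I^c$, so they cannot raise the rank of $I$. In the state $\phi$, every member of level $i$ therefore has $\rho\le k2^i$.

Now take any $I=(x,y]\subseteq(0,N]$ and the least $i\ge0$ with $\ell_i\ge|I|$, so that $2^i\le2\lg|I|$. Let $x_s,y_s$ be $x,y$ rounded down to multiples of $\ell_s$. We obtain $I$ from $(x_i,y_i]$ by adding the intervals $(y_s,y_{s-1}]$ and removing the intervals $(x_s,x_{s-1}]$, for $0\le s\le i$. Each of these is empty or belongs to $\mathcal F$ at the indicated level. Subadditivity gives
$$\rho(I)\le k2^i+2k\sum_{s=0}^i2^s\le10k\lg|I| .$$
An interval that wraps around the ring is a union of two such intervals. By (1), $\phi$ thus satisfies (4) with $k$ replaced by $Ck$, and Theorem 1 applies. ∎

### 3.3 Ground and excited states of disordered chains

It remains to bound $\rho_\delta$. Let $D=iM$, and let $D_I$ be its restriction to the Majorana modes of $I$. An *octave* is an energy range $[s,2s]$ with $s>0$.

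We call a family of Hamiltonians *scale-regular* if there is a constant $K$ with the following property: for every interval $I$, all but at most $K\lg|I|$ eigenvalues of $|D_I|$ lie in a union of at most $K\lg|I|$ octaves. The octaves may depend on $I$. No gap, bound on the couplings or translation invariance is required.

**Theorem 3.** *Let $H$ be scale-regular, and let $\psi$ be an eigenstate obtained by exciting $p\ge0$ eigenmodes above a Gaussian ground state. Then*
$$f_\chi(\psi)\ge1-2^pN\chi^{-c},\tag{5}$$
*where $c$ depends only on $K$ and $R$. The MQI model is scale-regular for all positive weights.*

*Proof.* In App. B we show that the ground state obeys
$$\rho_\delta(I)\le\big(2R\lceil\log_3(4/\delta)\rceil+1\big)K\lg|I| .\tag{6}$$
Exciting $p$ eigenmodes changes $\Gamma$ by a matrix of rank $2p$, and so raises $\rho_\delta$ by at most $p$. For $0<\epsilon<1$, Theorem 2 with $\delta^2=\epsilon/N^3$ gives fidelity $1-\epsilon$ whenever $\chi\ge(2^pN/\epsilon)^C$. This is (5).

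For a chain (3) and $|I|=\ell$, the eigenvalues of $|D_I|$ are the singular values, each taken twice, of an $\ell\times\ell$ bidiagonal matrix $G$. Its diagonal entries are $J_{2i-1}$ and its subdiagonal entries are $-J_{2i}$. The nonzero entries of its inverse are
$$(G^{-1})_{ts}=\prod_{i=s}^{t-1}J_{2i}\Big/\prod_{i=s}^{t}J_{2i-1}\qquad(t\ge s).\tag{7}$$
In the MQI model $J_{2i-1}\ge\sqrt{J_{2i-2}J_{2i}}$, so (7) is at most $(J_{2s-2}J_{2t})^{-1/2}$. If all even couplings touching $I$ lie in $[J_-,J_+]$, the singular values therefore lie in $[J_-/\ell,\,2J_+]$.

These $\ell+1$ couplings descend from $O(1)$ vertices of depth $h\le\log_\lambda\ell+C$. Among the descendants of one such vertex,
$$J_+/J_-\le(j_{\max}/j_{\min})^h\le(2\ell)^C .$$
The mirrored sequence has the same property. After deleting $O(1)$ sites, $D_I$ thus splits into $O(1)$ blocks, each with spectrum in a window $\pm[s,(2\ell)^Cs]$. By Cauchy interlacing, only $O(1)$ eigenvalues of $D_I$ lie outside these windows. The windows are covered by $O(\lg\ell)$ octaves. ∎

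The ground state and all states with $O(\log N)$ excited modes are therefore described at polynomial bond dimension. At infidelity $\epsilon$, every observable $O$ is reproduced within $2\sqrt\epsilon\,\|O\|$, with no averaging over sites.

Two further classes are scale-regular.

- *Single-layer aperiodic chains.* Suppose the $J_a$ are bounded above and away from zero, and the sums of $\ln(J_{2i}/J_{2i-1})$ over $\ell$ consecutive sites are $O(\lg\ell)$ in modulus. Then (7) is polynomially bounded.
- *Periodic finite-range chains without a flat zero-energy band.* The determinant of the Bloch matrix is a nonzero trigonometric polynomial. On a ring of about $\ell$ sites, all but $O(1)$ energies therefore lie in $[c\ell^{-C},C]$. Up to $O(1)$ sites, $D_I$ differs from this ring by a matrix of bounded rank.

### 3.4 Optimality of the bond dimension

The form of (5) cannot be improved, even without disorder. In App. C we prove the following.

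**Theorem 4.** *For $N\ge C(\log\chi)^4$, the critical Ising ground state satisfies*
$$f_\chi(\psi_{\rm I})\le\exp(-N\chi^{-C}).$$

Together with (5), this shows that the least bond dimension giving infidelity $\epsilon$ is
$$\chi=(N/\epsilon)^{\Theta(1)}\qquad\text{for }e^{-cN^{1/4}}\le\epsilon\le\tfrac12 .$$
At fixed $\chi$, the fidelity decays exponentially in $N$ for every choice of matchgate tensors. The high fidelities found in Ref. [6] can thus persist under further inflation only if $\chi$ grows as a power of $N$, and such growth suffices.

### 3.5 Networks with identical bulk tensors

The large-$\chi$ ansatz of Ref. [6] has the same rotation-invariant tensor on every tile. A matchgate *cap tensor* on each boundary leg reduces its dimension to two. If the caps may depend on the site, this restriction only changes the exponents.

**Theorem 5.** *For every $\chi$ there is a rotation-invariant matchgate tensor $T_\chi$ of bond dimension at most $\chi^C$ with the following property. For every $n$, each state in $\mathcal M_\chi$ is produced exactly by placing $T_\chi$ on all tiles and choosing suitable caps.*

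In particular, Theorems 2 and 3 hold with a bulk tensor that does not depend on the Hamiltonian. As we show in App. D, $T_\chi$ only transports modes along a symmetric family of curves, much like the Majorana dimers of holographic codes [22].

For the uniform chain, the caps can also be identical. This is precisely the setting of the numerical evidence in Ref. [6].

**Theorem 6.** *An MTN with one rotation-invariant bulk tensor and one cap tensor reaches fidelity $1-\epsilon$ with $\psi_{\rm I}$ at $\log\chi\le C\log N\log(N/\epsilon)$.*

*Proof.* Let the bulk tensor carry $\nu$ parallel wires around each corner of the tile. Wires around interior vertices close into loops, each contributing a factor of two. Wires around boundary vertices join neighboring caps, so the network is a periodic MPS with $\nu$ modes per bond. Closing a ring of identical even tensors imposes antiperiodic fermionic boundary conditions.

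The standard solution of the Ising chain has the generating function $\exp(\frac12\theta^TA\theta)$, where $A$ is a function of the antiperiodic shift $\mathsf T$. At momentum $q=(2j-1)\pi/N\in(0,2\pi)$, its eigenvalue is, up to a convention-dependent sign,
$$\frac{ix}{1+y},\qquad x=\cot\frac q2,\qquad y=\sqrt{1+x^2}\in[1,N].$$
Following Newman [23], we set $P(y)=\prod_{0\le j\le\log_2N}(y+2^j)^t$ and replace $y$ by
$$\tilde y=y\,\frac{P(y)+P(-y)}{P(y)-P(-y)} .$$
Since $|P(-y)/P(y)|\le3^{-t}$ on $[1,N]$, each eigenvalue changes by at most $3^{1-t}$. The infidelity is then at most $9^{1-t}N$.

The function $\tilde y$ is even in $y$, and hence rational in $e^{iq}$. The new matrix is therefore $V(\mathsf T)U(\mathsf T)^{-1}$, with polynomials $U,V$ of degree at most $\nu=O(t\log N)$ and with $U(\mathsf T)$ invertible. We realize it by Eq. (11) of App. A. Each cap introduces one variable $x_j$, receives $x_{j-1},\dots,x_{j-\nu}$ from one neighbor, and passes $x_j,\dots,x_{j-\nu+1}$ to the other. All caps are equal, and $t=O(\log(N/\epsilon))$ proves the claim. ∎

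This quasi-polynomial scaling agrees with the heuristic and numerical estimate of Ref. [10] for Gaussian MPS.

## 4 Discussion

Up to a constant power of the bond dimension, minimal cuts are the only restriction on the Gaussian states of a planar matchgate network. On a hyperbolic tiling, this identifies the accessible states as those with logarithmically many relevant entangled pairs per interval. The MQI states belong to this class at every disorder strength. Theorems 2 and 3 use the geometry only through the lower bound in (1), and Theorem 4 only through the upper bound. They therefore hold on any planar geometry with logarithmic cuts.

Our results concern the best achievable fidelity, and we have not optimized the exponents. They give no useful error estimate for the one-parameter $\chi=2$ network of Ref. [6], whose accuracy remains a numerical observation. In Theorems 5 and 6, all information about the state resides in the caps, so these constructions do not provide a dictionary between bulk deformations and boundary excitations. It remains open whether $\chi^2$ can be replaced by $\chi$ in Theorem 1, and whether identical caps allow a polynomial bond dimension for the Ising chain.

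## A Derivation of the minimal-cut criterion

We use two published results.

- **Routing** [24]. Consider a planar graph with integer edge capacities and integer demands between vertices of its outer face. Suppose that capacities plus demands have an even sum at every vertex, and that no cut has more demand than capacity. Then all demands can be routed along paths, with integer multiplicities, within the capacities.
- **Irreducibility** [18, Sec. 5]. Fix a point $W_0$ of a complex Grassmannian, represented by a matrix. The points whose rank on each cyclic interval of columns is at most that of $W_0$ form an irreducible variety.

### A.1 Chords from interval ranks

Flipping the occupation of a site changes neither the Schmidt ranks nor membership in $\mathcal M_\chi$. We may thus assume that $\psi$ has the generating function $\exp(\frac12\theta^TA\theta)$ with $A^T=-A$. Then $\rho(I)=\operatorname{rank}A_{I,I^c}$. For $z\in\mathbb C^{2N}$, define
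$$u_j=z_{2j-1}+iz_{2j},\qquad v_j=z_{2j-1}-iz_{2j},\qquad W=\{z:v=Au\}.$$
The subspace $W$ has dimension $N$, and on it $\sum_az_a^2=u^TAu=0$. It therefore equals its own orthogonal complement under this bilinear form.

For a set $S$ of indices, let $d(S)=\dim(W\cap\mathbb C^S)$. The projection of $W$ onto $\mathbb C^S$ is the orthogonal complement of $W\cap\mathbb C^S$ in $\mathbb C^S$. Consequently,
$$d(S^c)=N-|S|+d(S),\qquad d(\{a\})=0 .\tag{8}$$
Using cyclic intervals, define for $a\ne b$
$$\mu(a,b)=d([a,b])-d([a+1,b])-d([a,b-1])+d([a+1,b-1]),$$
where the last interval is empty if $b=a+1$. This integer is nonnegative by the dimension formula for a sum of subspaces, and it is symmetric by (8). Summing over $b\in[a+1,e]$ gives $d([a,e])-d([a+1,e])$, which equals one for $e=a-1$.

Each index $a$ thus has exactly one partner $b$ with $\mu(a,b)=1$, and we join the two by a *chord*. Summing also over $a$ shows that $d(S)=\kappa(S)$ for every cyclic interval $S$, where $\kappa(S)$ counts the chords with both ends in $S$. If $S$ consists of the indices of a site interval $I$, then $d(S)=|I|-\rho(I)$. Exactly $2\rho(I)$ chords therefore leave $I$.

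### A.2 Routing the chords

Place a terminal at the end of each open leg, and give every edge capacity $2k$. Each chord between different sites is a unit demand. The demand at a terminal is zero or two, so the parity condition holds. It suffices to check cuts whose two sides are connected. By planarity, such a cut separates an interval of terminals, and (4) is the required inequality.

The chords can thus be drawn as curves in general position that use each bond at most $2k$ times and cross only inside tensors. Choose such a drawing with the fewest crossings. No curve crosses itself and no two curves cross twice, since otherwise we could delete a loop or exchange two segments.

Every such drawing has two neighboring endpoints $a,a+1$ of one of the following kinds (compare [25]):

1. They are joined by a curve without crossings.
2. Their curves cross each other before meeting any other curve, enclosing an empty triangle.

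To see this, consider regions bounded by a boundary arc together with either an uncrossed curve, or two curve segments meeting at a crossing, the first of which has no other crossing. Such a region exists, as we see by following any curve to its first crossing. Choose one with the fewest endpoints inside its arc.

Suppose that there is such an endpoint, and follow its curve. If the curve has no crossings, or first crosses the second side, it cuts off a smaller region. Otherwise it first crosses some curve inside the region. That curve can leave the region at most once, through the second side, so one of its halves ends on the arc. This again gives a smaller region. Hence the arc contains no endpoints, and no curve enters the region.

### A.3 Gates at the crossings

A *circuit* on the drawing has one source on each curve, which sends multiples of a free variable in both directions. Each crossing applies an invertible $2\times2$ matrix to its two incoming wires, and there are no directed cycles. The possible boundary values form an $N$-dimensional subspace of $\mathbb C^{2N}$.

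Let $\Pi$ be the set of all $N$-dimensional subspaces $W$ with
$$\dim(W\cap\mathbb C^S)\ge\kappa(S)\quad\text{for all cyclic intervals }S.\tag{9}$$
Let $W_0$ be spanned by the sums $\mathbf e_a+\mathbf e_b$ of unit vectors over all chords. It satisfies (9) with equality. The columns outside $S$ have rank $N-\dim(W\cap\mathbb C^S)$, so $\Pi$ is irreducible by the cited theorem.

We claim that every $W\in\Pi$ is a limit of circuit subspaces, and argue by induction on the number of curves plus crossings.

In case 1, condition (9) for $\{a,a+1\}$ and for its complement splits $W$ into a line and a subspace on the remaining indices. A source produces the line. The other subspace satisfies (9) for the drawing with this curve removed.

In case 2, let $b$ and $b'$ be the partners of $a$ and $a+1$. Their cyclic order is $a,a+1,b,b'$. Moving the crossing out through the boundary exchanges the two partners and defines a new variety $\Pi'$. We seek an invertible matrix $g$ acting on the coordinates $a,a+1$ such that $gW\in\Pi'$.

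Intervals containing both or neither of $a,a+1$ impose no condition on $g$. For $S=[a+1,e]$ with $e$ before $b$, the required bound follows from (9) for $[a+2,e]$. For $e$ at or after $b'$, it follows from (9) for $[a,e]$, since removing one index lowers the dimension by at most one. The intervals $[e,a]$ are treated in the same way. The remaining conditions ask for lines $\Lambda=g^{-1}\mathbb C\mathbf e_{a+1}$ and $\Lambda'=g^{-1}\mathbb C\mathbf e_a$ such that
$$\begin{aligned}\dim W\cap(\Lambda\oplus\mathbb C^{[a+2,e]})&\ge\kappa([a+2,e])+1&&(b\le e<b'),\\ \dim W\cap(\Lambda'\oplus\mathbb C^{[e,a-1]})&\ge\kappa([e,a-1])+1&&(b<e\le b').\end{aligned}\tag{10}$$

The right side of the first condition equals $\kappa([a,e])$. Let $Q_e$ be the projection of $W\cap\mathbb C^{[a,e]}$ onto the coordinates $a,a+1$. If $\dim Q_e=0$, any line works by (9) for $[a,e]$. If $\dim Q_e=2$, any line works by (9) for $[a+2,e]$. If $\dim Q_e=1$, the line $Q_e$ works. The spaces $Q_e$ increase with $e$, so one line $\Lambda$ works for all $e$. The line $\Lambda'$ exists by the same argument.

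If $\Lambda\ne\Lambda'$, the matrix $g$ exists. Placing $g^{-1}$ at the crossing then proves the claim for $W$ by induction.

Let $Z\subseteq\Pi$ be the set where a single line satisfies both conditions in (10). It is Zariski closed, being the projection of a closed subset of $\Pi\times\mathbb P^1$. It does not contain $W_0$, for which (10) forces $\Lambda=\mathbb C\mathbf e_a$ and $\Lambda'=\mathbb C\mathbf e_{a+1}$. By irreducibility, $\Pi\setminus Z$ is dense in $\Pi$ in the ordinary topology. The claim therefore holds on all of $\Pi$.

### A.4 From circuits to matchgate tensors

Take circuits converging to the subspace $W$ of Sec. A.1. Their outputs are $u=Ux$ and $v=Vx$, where $x$ lists the sources. Eventually $U$ is invertible, and $VU^{-1}\to A$. With Grassmann variables $x$ and $\eta$,
$$\int dx\,d\eta\,\exp\!\Big(\eta^T(Ux-\theta)+\tfrac12\theta^TVx\Big)=\pm\det U\,\exp\!\Big(\tfrac12\theta^TVU^{-1}\theta\Big).\tag{11}$$
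Whenever a wire passes along a bond, its value is a linear form $L$ in the variables of the upstream tensor. We introduce a new downstream variable $y$ by inserting the delta function $\int d\bar y\,dy\,e^{\bar y(y-L)}$. The factor $e^{\bar yy}$ is the contraction of one mode. Every other factor is the exponential of a quadratic form in the variables of a single tensor.

Thus (11) is an MTN with at most $2k$ modes per bond. Unused modes are left empty. These states converge to $\psi$, which proves Theorem 1. ∎

## B Entanglement spectra of scale-regular chains

We prove (6) by the displacement-rank method of Ref. [26]. For a Gaussian ground state, one of the matrices $(1\pm i\Gamma)/2$ is a projector $P$ that commutes with $D$ and obeys $DP\ge0\ge D(1-P)$. Let $E$ be the inclusion of the Majorana indices of $I$. The matrix $DE-ED_I$ has rank at most $2R$.

Put $\nu=K\lg|I|$. Let $\Pi_+$ and $\Pi_-$ project onto the positive and negative eigenvalues of $D_I$ covered by the octaves. The remaining spectral projector $\Pi_0$ has rank at most $\nu$. With $X=PE\Pi_-$ and $Y=(1-P)E\Pi_+$,
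$$PE=E\Pi_++X-Y+PE\Pi_0 .\tag{12}$$

Regard $X$ as a map from the range of $\Pi_-$, where $D_I<0$, to the range of $P$, where $D\ge0$. Its *displacement* $DX-XD_I$ has rank at most $2R$. For $s>0$, define
$$\Phi_s(X)=\frac{D-s}{D+s}\,X\,\frac{D_I+s}{D_I-s}.$$
This operation does not increase the rank of the displacement, and
$$X-\Phi_s(X)=-2s\,(D+s)^{-1}(DX-XD_I)(D_I-s)^{-1}.$$
Each application therefore changes $X$ by a matrix of rank at most $2R$. Both rational factors are contractions, and the right one has modulus at most $1/3$ on eigenvalues in $[-2s,-s]$.

Applying $\Phi_s$ a total of $t$ times for each octave $[s,2s]$ shows that $X$ is within $3^{-t}$, in operator norm, of a matrix of rank at most $2R\nu t$. The same holds for $Y$, with the signs reversed.

The rows of $E\Pi_+$ outside $I$ vanish. By (12), $\Gamma_{I^c,I}$ is within $4\cdot3^{-t}$ of a matrix of rank at most $4R\nu t+\nu$. Choosing $t=\lceil\log_3(4/\delta)\rceil$ gives (6). ∎

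## C Upper bound on the Ising fidelity

Let $\chi=2^k$ and $\ell=(C_0k)^4\le N/2$, where $C_0$ is a large integer. Fix an interval $I$ of length $\ell$ and put $m=2k\,\mathrm{cut}(I)+1$. By (1), $m\le Ck\ln\ell$ with $C$ independent of $C_0$. We show that the $m$th singular value of $\Gamma_{I,I^c}$ is at least $\chi^{-C}$.

For odd $b-a$, the Ising covariance is $\Gamma_{ab}=\pm1/\big(N\sin\frac{\pi(b-a)}{2N}\big)$ [6]. Label the Majorana modes so that $I$ ends at index $0$. For $1\le s\le m$, set
$$x_s=\lfloor\ell^{1/2+s/(4m)}\rfloor,\qquad\alpha_s=\frac{\pi(x_s+1/4)}N,\qquad y_s=N\tan\alpha_s .$$
For large $C_0$ we have $\alpha_s\le\pi/4$ and $y_s\le4\ell$. Rounding changes $\ln\alpha_s$ by $O(\ell^{-1/2})$, which is small compared with $\ln\ell/m$. Since $\tan\alpha/\alpha$ increases,
$$y_{s+1}/y_s\ge e^\eta,\qquad\eta=\frac{\ln\ell}{8m}\ge\frac ck .$$

Up to signs of rows and columns, the submatrix with rows $-2x_s$ and columns $2x_t+1$ is
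$$\frac1{N\sin(\alpha_s+\alpha_t)}=\frac{\mathcal C_{st}}{\cos\alpha_s\cos\alpha_t},\qquad\mathcal C_{st}=\frac1{y_s+y_t}.$$
Its least singular value is at least that of $\mathcal C$. The inversion formula for Cauchy matrices gives
$$|(\mathcal C^{-1})_{st}|=\frac{4y_sy_t}{y_s+y_t}\,F_sF_t,\qquad F_s=\prod_{u\ne s}\frac{y_s+y_u}{|y_s-y_u|},$$
and we have
$$\ln F_s\le2\sum_{j\ge1}\ln\coth\frac{j\eta}2\le\frac2\eta\int_0^\infty\ln\coth\frac x2\,dx=\frac{\pi^2}{2\eta}.$$
Hence $\|\mathcal C^{-1}\|\le8m\ell\,e^{\pi^2/\eta}\le\chi^C$, as claimed.

For any state in $\mathcal M_\chi$, the block $\Gamma'_{I,I^c}$ has rank below $m$ by (4). The rows of $\Gamma-\Gamma'$ belonging to $I$ therefore have Frobenius norm at least $\chi^{-C}$. Summing over $\lfloor N/\ell\rfloor$ disjoint intervals and using $\ell\le\chi^C$ gives $\|\Gamma-\Gamma'\|_F^2\ge N\chi^{-C}$. Eq. (2) now proves Theorem 4. ∎

## D Simulation with a fixed bulk tensor

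### D.1 The bulk tensor

Let $\mathcal G$ be the orientation-preserving symmetry group of the infinite tiling. We use a locally finite, $\mathcal G$-invariant family of curves in general position. It consists of infinite lines, chosen below, and a fixed number of small circles around every vertex. Each curve carries $k=\log_2\chi$ parallel wires.

On a tile, $T_\chi$ requires equal occupations at both ends of each wire, and assigns a sign $-1$ to each crossing of two occupied wires. It is a matchgate tensor, whose generating matrix has $A_{ab}=1$ when $a<b$ are joined by a wire. It is the same on all tiles, is invariant under rotations, and has $O(k)$ modes per leg.

A closed wire around an interior vertex crosses every other wire an even number of times, so it contributes a factor of two. Every other curve segment within the patch becomes a fermionic bond of $k$ modes between two caps, which we call a *link*. The circles around boundary vertices link neighboring caps.

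A cap is an arbitrary matchgate tensor. It can hold several tensors of the network to be simulated, pass modes between links, absorb signs, and project unused links onto the vacuum. It thus suffices to give every tile a *home* on the boundary and to route every bond along links, using each link at most once.

### D.2 Choice of the lines

For every $\delta>0$, the lines can be chosen with the following property. If the boundary distance $|x-y|$ of two sites exceeds a constant $L_0(\delta)$, then some link has its ends within $\delta|x-y|$ of $x$ and of $y$, respectively.

We use two standard facts [27], which apply because the edge graph is quasi-isometric to the hyperbolic plane. First, every hyperbolic geodesic stays within bounded distance of a graph geodesic. Second, the distance from a base point along a graph geodesic is $d_0+|t|+O(1)$, for a suitable origin of the arclength $t$. The layer index is the graph distance from the central tile, so the depth along a geodesic has the form $h_*-|t|+O(1)$.

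Let $u$ and $v$ be ancestors of vertices next to $x$ and $y$, at the depth $h$ with $\lambda^h\approx\delta'|x-y|$. Their graph distance is bounded in terms of $\delta'$. By (T1), it is large when $\delta'$ is small and $|x-y|$ is large.

Pairs of vertices at bounded distance fall into finitely many $\mathcal G$-orbits. The axes of hyperbolic elements of $\mathcal G$ are dense among all geodesics. Finitely many orbits of axes therefore include a line passing within distance one of both members of every such pair. These orbits are locally finite, and a small periodic perturbation puts them in general position.

Since $u$ and $v$ have equal depth and are far apart, they lie on opposite sides of $t=0$ on this line. Between them the depth is at least $h-O(1)>0$, so the line stays in the patch. Beyond either of them, it takes $O(1)$ steps at each depth up to $h+O(1)$ before leaving the patch. Summing (T1) over these depths places the two exits within $C\lambda^h$ of $x$ and $y$. Choosing $\delta'=\delta/C$ proves the property.

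### D.3 Homes and routes

Give each tile the position of a deepest vertex and the *size* $\lambda^h$, where $h$ is the depth of that vertex. Let $L_j=B^j$ for a large constant $B$. We proceed in stages of decreasing $j$, and assign homes at stage $j$ to the tiles with size in $[L_{j+1},L_{j+2})$.

We call all homes and all ends of used links *active*. A *request* is a pair of active sites that still has to be connected. After stage $j$ we maintain three conditions:

- Active sites are at least $L_j$ apart.
- Each active site is an end of at most three requests.
- Each request has length at most $CL_{j+2}$.

At stage $j$, choose a *slot* within $L_{j+1}$ of each end of each request, and one within $L_{j+1}$ of the position of each new tile. We require all slots to be at least $3L_j$ from each other and from the active sites. They can be chosen one at a time. Within $3L_{j+1}$ of any point there are only $O(1)$ active sites and request ends, and $O(\log B)$ new tiles. These exclude $O(L_j\log B)$ of the $2BL_j$ candidate sites, so a slot is available if $B$ is large.

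The slot of a new tile becomes its home. The two slots of a request $\{x,y\}$ are between $3L_j$ and $CL_{j+3}$ apart. By Sec. D.2 with $\delta=1/(CB^3)$, some link has its ends $x',y'$ within $L_j$ of them, provided that $L_j\ge L_0$. We use this link and replace the request by $\{x,x'\}$ and $\{y,y'\}$.

We then add a request for every bond whose two tiles now both have homes and which was not treated before. By (T1), its length is at most $CL_{j+2}$. All three conditions persist. The ends of each chosen link are new active sites, so no link is used twice.

We stop at the least $j\ge0$ with $L_j\ge L_0$, which is independent of $n$. The remaining tiles have bounded size, and we make their positions their homes. All outstanding requests, bonds and physical legs now have bounded length and bounded density along the boundary. A fixed number of links between neighboring caps therefore suffices to route them. This proves Theorem 5. ∎
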